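\documentclass{llncs}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\boldsymbol}
\newcommand{\gap}{\mathrm{Gap}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{A Logarithmic Flatness Theorem for Knapsack Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove a flatness theorem for integer programs in standard form that does not depend on the number of variables. If a program with $m$ equations and maximal minors at most $\Delta$ is solvable in integers, but not in nonnegative integers, then its linear relaxation has lattice width $O(m+\log\Delta)$. For entries bounded by $H$ this is $O(m\log(2mH))$, which is optimal in both parameters. For lattice-free simplices we replace the known linear bound in terms of the smallest minor by an optimal logarithmic bound. As a consequence, the Frobenius number, the largest distance from a vertex of a knapsack polytope to its lattice points, and the lattice programming gap are each determined, up to a logarithmic factor, by a single Diophantine approximation.
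\end{abstract}

\section{Introduction}

Let $A\in\Z^{m\times n}$ have rank $m$, where $1\le m<n$, and let ${\ve b}\in\Z^m$. We study the ($m$-row) {\em knapsack polyhedron}
\[
P(A,{\ve b})=\{{\ve x}\in\R^n_{\ge0}: A{\ve x}={\ve b}\}\,.
\]
For a nonempty convex set $P$ and a vector ${\ve u}$, put
$w_{\ve u}(P)=\sup_{{\ve x},{\ve y}\in P}{\ve u}^T({\ve x}-{\ve y})$.
The {\em lattice width} of $P(A,{\ve b})$ is
\[
w(A,{\ve b})=\min\{w_{\ve u}(P(A,{\ve b})): {\ve u}\in\Z^n \text{ is not in the row space of } A\}\,.
\]
Two obstructions to integer feasibility can be detected in polynomial time. We rule them out by assuming that
\begin{equation}\label{standing}
P(A,{\ve b})\neq\emptyset\qquad\text{and}\qquad {\ve b}\in A\Z^n\,.
\end{equation}
We write $\Delta(A)$ for the largest absolute value of an $m\times m$ minor of $A$, and $\|A\|_\infty$ for the largest absolute value of an entry. All logarithms are to base $2$, and $C, C_0, C_1,\ldots$ denote absolute constants.

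By Khinchine's flatness theorem, a polyhedron without integer points has lattice width bounded in terms of its dimension. Our main result replaces the dimension by $m+\log\Delta(A)$.

\begin{thm}\label{thm_flat}\hfill
\begin{itemize}
\item[(i)] Let $A,{\ve b}$ satisfy (\ref{standing}). If $P(A,{\ve b})\cap\Z^n=\emptyset$, then
\begin{equation}\label{main_bound}
w(A,{\ve b})\le C\,(m+\log\Delta(A))\,.
\end{equation}
\item[(ii)] For all positive integers $m,H$ with $mH\ge4$ there are $A,{\ve b}$ with $m$ rows, satisfying (\ref{standing}), such that $\|A\|_\infty\le H$, $P(A,{\ve b})\cap\Z^n=\emptyset$ and
\[
w(A,{\ve b})\ge\frac{m}{32}\log\frac{mH}{4}-\frac12\,.
\]
\end{itemize}
\end{thm}

Hadamard's inequality gives $\Delta(A)\le(\sqrt m\,H)^m$. Hence, once $mH$ exceeds an absolute constant, the largest lattice width of an infeasible program with $m$ equations and entries at most $H$ has exact order $m\log(mH)$. For one equation ${\ve a}^T{\ve x}=b$ the order is $\log\|{\ve a}\|_\infty$. Part (i) remains true when the variables have arbitrary integer lower and upper bounds. These bounds are not counted in $m$.

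The best bound in terms of the dimension is $w(A,{\ve b})<2(n-m)$. It follows from the recent solution of the flatness conjecture by Wang and Xue \cite{WX}, which improved on Reis and Rothvoss \cite{RR}. A matrix with entries at most $H$ can have $(2H+1)^m$ distinct columns, so (\ref{main_bound}) can be exponentially smaller. The quantity $m\log(2mH)$ also bounds, up to a constant, the support of some optimal solution of a {\em feasible} program, see Aliev et al.\ \cite{ADEOW}. That result does not supply a face of $P(A,{\ve b})$ that inherits its width.

The proof also locates the integer points of a wide polyhedron. Let $IG({\ve c},A,{\ve b})$ be the {\em integrality gap}, that is, the minimum of ${\ve c}^T{\ve x}$ over $P(A,{\ve b})\cap\Z^n$ minus its minimum over $P(A,{\ve b})$.

\begin{corollary}\label{coro_gap}
Let $A,{\ve b}$ satisfy (\ref{standing}). Suppose that $P(A,{\ve b})$ is bounded and $w(A,{\ve b})>C(m+\log\Delta(A))$. Then for every ${\ve c}\in\R^n$
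\[
IG({\ve c},A,{\ve b})\le \frac{C\,(m+\log\Delta(A))}{w(A,{\ve b})}\;w_{\ve c}(P(A,{\ve b}))\,.
\]
\end{corollary}

Can the width of a lattice-free polyhedron be bounded by its minors alone? Let $S=\{{\ve x}\in\R^n: B{\ve x}\le{\ve h}\}$ be an $n$-dimensional simplex, where $B\in\Z^{(n+1)\times n}$ and ${\ve h}\in\Z^{n+1}$. Let $\delta(B)$ be the {\em smallest} absolute value of an $n\times n$ minor of $B$, and let $w(S)$ be the minimum of $w_{\ve u}(S)$ over nonzero ${\ve u}\in\Z^n$. For $S\cap\Z^n=\emptyset$, Gribanov and Veselov \cite{GV} proved that $w(S)<\delta(B)-1$. Henk, Kuhlmann and Weismantel \cite{HKW} improved this to $w(S)<\lfloor\delta(B)/2\rfloor$. The true order is logarithmic.

\begin{thm}\label{thm_simplex}\hfill
\begin{itemize}
\item[(i)] If $S\cap\Z^n=\emptyset$, then $w(S)\le C\log(2\delta(B))$.
\item[(ii)] For every $n\ge2$ there is such a simplex with $S\cap\Z^n=\emptyset$, $\delta(B)=2^n$ and $w(S)=(n-1)/2$.
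\end{itemize}
\end{thm}

The question above is posed in \cite{HKW} for polyhedra with any number of facets (see also \cite{CKPW}). We do not settle it in that generality, because our method does not remove the term $m$ from (\ref{main_bound}).

We turn to a single equation with coefficients
\begin{equation}\label{positive}
{\ve a}\in\Z^n,\quad n\ge2,\quad 2\le a_1\le\cdots\le a_n,\quad \gcd(a_1,\ldots,a_n)=1\,,
\end{equation}
and write $P({\ve a},b)$ for $P({\ve a}^T,b)$. The {\em Frobenius number} $g({\ve a})$ is the largest integer $b$ for which $P({\ve a},b)$ has no integer point. When $P({\ve a},b)$ has integer points, the {\em vertex distance} $d({\ve a},b)$ is the largest $\ell_\infty$-distance from one of its vertices to the set of these points. Aliev, Henk and Oertel \cite{AHO} proved the sharp bound $d({\ve a},b)\le a_n-1$ and showed that the distance is much smaller for most ${\ve a}$. See Kuhlmann and Xu \cite{KX} for two equations. The next theorem estimates the distance for an individual ${\ve a}$ in terms of
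\[
\omega({\ve a})=\min_{{\ve u}\in\Z^n\setminus\Z{\ve a}}\ \max_{i,j}\left|\frac{u_i}{a_i}-\frac{u_j}{a_j}\right|\,.
\]

\begin{thm}\label{thm_frob}
Let ${\ve a}$ satisfy (\ref{positive}).
\begin{itemize}
\item[(i)] We have
\[
\frac{1}{2\,\omega({\ve a})}\le g({\ve a})+a_n\le\frac{C\log a_1}{\omega({\ve a})}\,.
\]
\item[(ii)] If $a_n$ is not a nonnegative integer combination of $a_1,\ldots,a_{n-1}$, then
\[
\frac{1}{4\,a_1\omega({\ve a})}\le\max_b d({\ve a},b)\le\frac{C\log a_1}{a_1\omega({\ve a})}\,.
\]
\end{itemize}
In neither part can $\log a_1$ be replaced by a function of $a_1$ of smaller order.
\end{thm}

Aardal and Lenstra \cite{AL} showed that the Frobenius number is large when ${\ve a}$ is nearly proportional to a shorter integer vector. The lower bound in part (i) is a form of their observation. The upper bound says that, up to a logarithm, this is the only way a large Frobenius number can arise. The identity of Kannan \cite{Kannan} and the flatness theorem give such a converse with a factor of order $n$ in place of $\log a_1$.

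Our last result concerns Gomory's group problem \cite{Gomory}. Let $\Lambda\subset\Z^n$ be a lattice of rank $n$ with $\det\Lambda\ge2$ and dual lattice $\Lambda^*$. For ${\ve l}\in\R^n_{>0}$, the {\em lattice programming gap} of Ho\c{s}ten and Sturmfels \cite{HS} is
\[
\gap(\Lambda,{\ve l})=\max_{{\ve r}\in\Z^n}\min\{{\ve l}^T{\ve x}:{\ve x}\in({\ve r}+\Lambda)\cap\R^n_{\ge0}\}\,.
\]
Let $\langle t\rangle$ be the distance from $t$ to $\Z$ and, reading $l_j/0$ as $\infty$, set
\[
\tau(\Lambda,{\ve l})=\max_{{\ve u}\in\Lambda^*\setminus\Z^n}\ \min_j\frac{l_j}{\langle u_j\rangle}\,.
\]

\begin{thm}\label{thm_group}
We have
\[
\tfrac13\,\tau(\Lambda,{\ve l})\le\gap(\Lambda,{\ve l})\le C\,\tau(\Lambda,{\ve l})\log\det\Lambda\,.
\]
\end{thm}

The example $\Lambda=2\Z^n$, ${\ve l}=(1,\ldots,1)^T$ has gap $n$ and $\tau=2$, so the logarithm is needed. For unit costs, Theorem \ref{thm_group} is a diameter bound for abelian Cayley digraphs that does not depend on the degree. Namely, let $E$ be a subset of a finite abelian group $G$, and suppose that every nonzero homomorphism $\chi:G\to\R/\Z$ has $\langle\chi(s)\rangle\ge\epsilon$ for some $s\in E$. Then each element of $G$ is a sum of at most $C\epsilon^{-1}\log|G|$ elements of $E$.

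All the upper bounds come from one rounding result, Proposition \ref{prop_round}. It provides $O(m+\log\Delta(A))$ integer linear forms with the following property. Any real solution of $A{\ve x}={\ve b}$ on which these forms are integral can be rounded to an integer solution. Apart from a fixed allowance of total size $O(m+\log\Delta(A))$, each variable moves by less than $1$. Mixed-integer reformulations with few integer variables were studied by Paat, Schl\"oter and Weismantel \cite{PSW}, who require an exact reformulation and permit no such allowance. Our proof uses two recent results as black boxes, one from \cite{WX} and one from Luo \cite{Luo}. Both are stated in the next section.

\section{Coverings and rounding in lattices}

Lattices need not have full rank. For a lattice $\Lambda\subset\R^n$ we write $\lin\Lambda$, $\rk\Lambda$ and $\det\Lambda$ for its linear hull, rank and determinant, with $\det\{{\ve 0}\}=1$. The dual lattice $\Lambda^*$ is taken in $\lin\Lambda$. A sublattice $M$ is {\em primitive} if $M=\Lambda\cap\lin M$. In this case the orthogonal projection of $\Lambda$ along $\lin M$ is a lattice of determinant $\det\Lambda/\det M$. For a convex set $Q$ in a translate of $\lin\Lambda$, put
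\[
w(Q,\Lambda)=\inf\{w_{\ve u}(Q):{\ve u}\in\Lambda^*\setminus\{{\ve 0}\}\}\,.
\]

\begin{lemma}[Wang and Xue \cite{WX}]\label{lem_WX}
Let $\Gamma\subset\R^k$ be a lattice of rank $k$ and let $K\subset\R^k$ be a convex body with $w(K,\Gamma)>2k$. Then $K\cap\Gamma\ne\emptyset$.
\end{lemma}

The lemma extends to unbounded polyhedra $K$ of dimension $k$. Indeed, $K$ contains a ball, and only finitely many ${\ve u}\in\Gamma^*$ give that ball width at most $2k$. So a large bounded part of $K$ still has lattice width greater than $2k$.

\begin{lemma}[Luo \cite{Luo}, Section 2.3 and Theorem 5.1]\label{lem_Luo}
There is an absolute constant $\kappa>1$ with the following property. Let $\Gamma\subset\R^r$ be a lattice of rank $r$ and let $K=-K$ be a convex body in $\R^r$. Then there is a subspace $W$, spanned by vectors of $\Gamma$, such that
\[
W\subset(\Gamma\cap W)+\tfrac23K
\]
and $K\cap\Gamma$ is contained in at most $\kappa^r$ translates of $W$.
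\end{lemma}

We first use Lemma \ref{lem_Luo} to obtain a covering by boxes whose sides are bounded on average.

\begin{lemma}\label{lem_box}
Let $N\subset\R^k$ be a lattice such that
\begin{equation}\label{dense}
\det N\le4^{\rk N-\rk M}\det M\quad\text{for all sublattices } M\subset N\,.
\end{equation}
Then there is ${\ve \sigma}\in\R^k_{\ge0}$ with $\|{\ve \sigma}\|_1\le C_0k$ and
$\lin N\subset N+\prod_{j=1}^k[-\sigma_j,\sigma_j]$.
\end{lemma}

\begin{proof}
Set $L=8e^2\kappa^2$. We construct subspaces $\lin N=V_0\supset V_1\supset\cdots$ such that each $V_0\cap V_i^\perp$ is spanned by vectors of $N$. Let $\pi_i$ be the orthogonal projection onto $V_i$, and put $N_i=\pi_i(N)$ and $r_i=\dim V_i$. By (\ref{dense}), $\det N_i\le4^{r_i}$.

Suppose that $V_i$ is given and $r_i\ge1$. Put $\rho_{ij}=\|\pi_i({\ve e}_j)\|_2$ and $\lambda_i=2(k/r_i)^{1/4}$, and define
\[
K_i=\{{\ve v}\in V_i:|v_j|\le\lambda_i\rho_{ij},\ 1\le j\le k\}\,.
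\]
The $j$th coordinate of a standard Gaussian vector in $V_i$ has variance $\rho_{ij}^2$. It therefore violates the $j$th constraint with probability at most $e^{-\lambda_i^2/2}\le r_i/(2k)$. By \v{S}id\'ak's inequality \cite{Sidak}, the Gaussian measure of $K_i$ is at least $(1-r_i/(2k))^k\ge e^{-r_i}$. Orthogonal projection does not decrease Gaussian measure, and the Gaussian density is at most $1$. Hence
\begin{equation}\label{proj_volume}
\text{every orthogonal projection of $K_i$ within $V_i$ has volume at least } e^{-r_i}.
\end{equation}

Apply Lemma \ref{lem_Luo} to $N_i$ and $3LK_i$. We obtain a subspace $W_i\subset V_i$ with
\begin{equation}\label{W_covered}
W_i\subset(N_i\cap W_i)+2LK_i\,,
\end{equation}
and we set $V_{i+1}=V_i\cap W_i^\perp$.

We claim that $r_{i+1}\le r_i/2$. Take ${\ve p}\in N_{i+1}\cap L\,\pi_{i+1}(K_i)$, with preimages ${\ve v}\in LK_i$ and ${\ve y}\in N_i$. Applying (\ref{W_covered}) to ${\ve v}-{\ve y}\in W_i$, we see that ${\ve p}$ has a preimage in $N_i\cap3LK_i$. So there are at most $\kappa^{r_i}$ such points ${\ve p}$. Suppose that $r_{i+1}>r_i/2$. Then (\ref{proj_volume}) and van der Corput's theorem (see \cite{GrLek}) show that their number is at least
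\[
\frac{\vol(L\,\pi_{i+1}(K_i))}{2^{r_{i+1}}\det N_{i+1}}\ge\left(\frac{L}{8e^2}\right)^{r_{i+1}}=\kappa^{2r_{i+1}}>\kappa^{r_i}\,.
\]
This contradiction proves the claim. Thus $r_i\le2^{-i}k$, and the construction ends with the zero subspace.

Next we show, by downward induction on $i$, that $V_i\subset N_i+\sum_{t\ge i}2LK_t$. Let ${\ve v}\in V_i$. By induction, $\pi_{i+1}({\ve v})=\pi_{i+1}({\ve y})+{\ve p}$ with ${\ve y}\in N_i$ and ${\ve p}\in\sum_{t>i}2LK_t\subset V_{i+1}$. Then ${\ve v}-{\ve y}-{\ve p}\in W_i$, and (\ref{W_covered}) completes the step.

The case $i=0$ gives the required covering with $\sigma_j=2L\sum_i\lambda_i\rho_{ij}$. Since $\sum_j\rho_{ij}^2=r_i$, we have
\[
\|{\ve \sigma}\|_1\le2L\sum_i\lambda_i\sqrt{kr_i}=4L\sum_ik^{3/4}r_i^{1/4}\le26Lk\,.
\]
\qed
\end{proof}

The next lemma is the rounding form of the Koml\'os conjecture, which was proved by Guo, Fang and Lu \cite{GFL}. For completeness we give the splitting argument of Karingula and Lovett \cite{KL}, followed by the reduction of Lov\'asz, Spencer and Vesztergombi \cite{LSV}. Nothing in this proof is new.

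\begin{lemma}\label{lem_Komlos}
Let ${\ve v}_1,\ldots,{\ve v}_s\in\R^k$ satisfy $\|{\ve v}_j\|_2\le1$ and let ${\ve x}\in\R^s$. Then there is ${\ve z}\in\Z^s$ with $\|{\ve z}-{\ve x}\|_\infty<1$ and $\|\sum_j(z_j-x_j){\ve v}_j\|_\infty\le9\pi$.
\end{lemma}

\begin{proof}
Let $p$ be a continuous, compactly supported probability density on $\R^k\times\{0,1\}^t$, with mean ${\ve \mu}$. The vectors ${\ve v}_j$ act on the first factor. We claim that if
\begin{equation}\label{shift}
\|p(\cdot+6{\ve v}_j)-p\|_{L^1}\le2/3\,,\qquad1\le j\le s\,,
\end{equation}
then ${\ve \mu}+\sum_j\epsilon_j{\ve v}_j\in\conv\{p>0\}$ for some signs $\epsilon_j=\pm1$.

We use induction on $s$, for all $t$ at once. The case $s=0$ is clear. For $s\ge1$ define a density on $\R^k\times\{0,1\}^{t+1}$ by
\[
q({\ve y},0)=\tfrac12\max_\pm p({\ve y}\pm3{\ve v}_s)\,,\qquad q({\ve y},1)=\tfrac12\min_\pm p({\ve y}\pm3{\ve v}_s)\,.
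\]
Sorting pairs of numbers does not increase their $\ell_1$-distance, so $q$ satisfies (\ref{shift}). Its mean is $({\ve \mu},\beta)$, where $\beta\ge1/3$ by (\ref{shift}) for $j=s$. By induction there is ${\ve y}={\ve \mu}+\sum_{j<s}\epsilon_j{\ve v}_j$ such that $({\ve y},\beta)$ is a convex combination of points of $\{q>0\}$.

Each of these points with last coordinate $0$ can be moved into $\{p>0\}$ by one of the shifts $\pm3{\ve v}_s$. The remaining points have total weight $\beta$ and admit both shifts. Hence ${\ve y}+\theta{\ve v}_s\in\conv\{p>0\}$ for all $\theta\in[\alpha-3\beta,\alpha+3\beta]$, for some $\alpha$ with $|\alpha|\le3(1-\beta)\le2$. This interval contains $1$ or $-1$, which proves the claim.

Now take $t=0$, $R=9\pi$ and $p=f^2$, where $f({\ve y})=\prod_iR^{-1/2}\cos(\pi y_i/(2R))$ on $[-R,R]^k$ and $f=0$ elsewhere. We have $\|f\|_{L^2}=1$ and $\|\partial_{\ve v}f\|_{L^2}=\pi\|{\ve v}\|_2/(2R)$. By the Cauchy--Schwarz inequality, the left side of (\ref{shift}) is at most $6\pi/R=2/3$. So every subfamily of the ${\ve v}_j$ has a signed sum in $[-R,R]^k$.

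If ${\ve x}\in2^{-i}\Z^s$ with $i\ge1$, apply this to the indices $j$ for which $2^ix_j$ is odd, and replace these $x_j$ by $x_j+\epsilon_j2^{-i}$. Repeating for $i-1,\ldots,1$, we round each $x_j$ to $\lfloor x_j\rfloor$ or $\lceil x_j\rceil$ with total error at most $R\sum_{i\ge1}2^{-i}=R$. A general ${\ve x}$ is handled by approximating its non-integer entries by dyadic numbers.
\qed
\end{proof}

For the rest of this section, $\Lambda\subset\Z^n$ is a lattice of rank $n-m\ge1$, where $m=0$ is allowed. Let $\Delta(\Lambda)$ be the largest absolute value of a maximal minor of a basis matrix of $\Lambda$, and put
\[
D=D(\Lambda)=1+m+\log\Delta(\Lambda)\,.
\]
For $X\subset\{1,\ldots,n\}$, let $\R^X$ be the corresponding coordinate subspace and let $\Lambda_X=\Lambda\cap\R^X$.

The following lemma is the step that removes $n$. It finds a small set $X$ such that a unit change in any other coordinate can be compensated on $X$ by a real vector of bounded length, up to a lattice $N$ to which Lemma \ref{lem_box} applies. The set $X$ is a determinantal analogue of a maximal dissociated set (compare Chang \cite{Chang}). The lattice $N$ is chosen as in the canonical filtration of Stuhler \cite{Stuhler} and Grayson \cite{Grayson}.

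\begin{lemma}\label{lem_core}
There are a set $X$ with $|X|\le2m+2\log\Delta(\Lambda)$ and a primitive sublattice $N\subset\Lambda_X$ satisfying (\ref{dense}), with the following property. For every $j\notin X$ there exist ${\ve y}_j\in\Lambda$ and ${\ve s}_j\in\R^X$ such that
\begin{equation}\label{short_lift}
{\ve y}_j\in{\ve e}_j+{\ve s}_j+\lin N\,,\qquad\|{\ve s}_j\|_2^2<3\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be maximal under inclusion among the sets for which
\begin{equation}\label{spread}
\det M\ge2^{\rk M}\quad\text{for all sublattices }M\subset\Lambda_X\,.
\end{equation}
The empty set has this property, so $X$ exists.

The lattice $\Lambda_X$ is primitive in $\Lambda$, so a basis of $\Lambda_X$ extends to a basis of $\Lambda$. The added vectors remain linearly independent when restricted to the coordinates outside $X$. Hence each maximal minor of the basis of $\Lambda_X$, multiplied by a suitable nonzero integer, is a maximal minor of the basis of $\Lambda$. In particular it is at most $\Delta(\Lambda)$ in absolute value. Since $\rk\Lambda_X\ge|X|-m$, condition (\ref{spread}) and the Cauchy--Binet formula give
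\[
2^{|X|-m}\le\det\Lambda_X\le2^{|X|/2}\Delta(\Lambda)\,.
\]
This is the stated bound on $|X|$.

Choose a sublattice $N\subset\Lambda_X$ that minimises $4^{-\rk N}\det N$. The minimum is attained because squared determinants are positive integers. By minimality, $N$ is primitive and satisfies (\ref{dense}).

Fix $j\notin X$. As $X$ is maximal, some $M'\subset\Lambda_{X\cup\{j\}}$ has $\det M'<2^{\rk M'}$. By (\ref{spread}), $M'$ is not contained in $\R^X$. So $M'=M\oplus\Z{\ve y}_j$, where $M=M'\cap\R^X$ and the $j$th coordinate $q$ of ${\ve y}_j$ is a positive integer. The component of ${\ve y}_j$ orthogonal to $M$ has the form $q{\ve e}_j+{\ve s}_j$ with ${\ve s}_j\in\R^X$, and
\[
\det M\cdot\sqrt{q^2+\|{\ve s}_j\|_2^2}=\det M'<2^{\rk M+1}\,.
\]
By (\ref{spread}) the square root is less than $2$. Therefore $q=1$ and $\|{\ve s}_j\|_2^2<3$. The same inequality gives $\det M<2^{\rk M+1}$.

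It remains to show that $M\subset\lin N$. Put $k=\rk M-\rk(M\cap N)$, so that $\rk(M+N)=\rk N+k$. Since $N$ is primitive, $M\cap N=M\cap\lin N$. The projection of $M$ along $\lin N$ is an orthogonal projection of its projection along $\lin(M\cap N)$, and both have rank $k$. This gives the middle inequality in
\[
4^k\le\frac{\det(M+N)}{\det N}\le\frac{\det M}{\det(M\cap N)}<\frac{2^{\rk M+1}}{2^{\rk M-k}}=2^{k+1}\,.
\]
The first inequality holds by the choice of $N$, and the last uses (\ref{spread}) for $M\cap N$. Hence $k=0$, and (\ref{short_lift}) follows.
\qed
\end{proof}

\begin{proposition}\label{prop_round}
There are a primitive sublattice $\Lambda_0\subset\Lambda$ with $\rk\Lambda-\rk\Lambda_0\le2D$ and a vector ${\ve \sigma}\in\Z^n_{\ge0}$ with $\|{\ve \sigma}\|_1\le C_1D$ such that the following holds. For all ${\ve x}\in\lin\Lambda_0$ and ${\ve c}\in\R^n$ there is ${\ve z}\in\Lambda_0$ with
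\[
|z_j-x_j|<1+\sigma_j\quad(1\le j\le n)\,,\qquad|{\ve c}^T({\ve z}-{\ve x})|\le C_1D\,\|{\ve c}\|_\infty\,.
\]
\end{proposition}

\begin{proof}
Take $X$, $N$, ${\ve y}_j$ and ${\ve s}_j$ from Lemma \ref{lem_core}. Outside $X$ the vector ${\ve y}_j$ agrees with ${\ve e}_j$. Hence $\Lambda=\Lambda_X\oplus\bigoplus_{j\notin X}\Z{\ve y}_j$, and
\[
\Lambda_0=N\oplus\bigoplus_{j\notin X}\Z{\ve y}_j
\]
is a primitive sublattice with $\rk\Lambda-\rk\Lambda_0\le|X|\le2D$. Moreover, $\lin\Lambda_0\cap\R^X=\lin N$.

Let ${\ve \sigma}'\in\R^X$ be given by Lemma \ref{lem_box} for $N\subset\R^X$. Set $\sigma_j=\lceil\sigma_j'\rceil+57$ for $j\in X$ and $\sigma_j=0$ otherwise. Then $\|{\ve \sigma}\|_1\le2(C_0+58)D$.

Let ${\ve x}\in\lin\Lambda_0$. By scaling we may assume that $\|{\ve c}\|_\infty\le1$. The vectors $({\ve s}_j,c_j)\in\R^X\times\R$, $j\notin X$, have length less than $2$, and $18\pi<57$. So Lemma \ref{lem_Komlos} gives integers $z_j$, $j\notin X$, with $|z_j-x_j|<1$ and
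\[
\Big\|\sum_{j\notin X}(z_j-x_j){\ve s}_j\Big\|_\infty\le57\,,\qquad\Big|\sum_{j\notin X}(z_j-x_j)c_j\Big|\le57\,.
\]
By (\ref{short_lift}), the point
\[
{\ve x}'={\ve x}+\sum_{j\notin X}(z_j-x_j)({\ve e}_j+{\ve s}_j)
\]
lies in $\lin\Lambda_0$. Its coordinates outside $X$ are the integers $z_j$. Therefore ${\ve x}'-\sum_{j\notin X}z_j{\ve y}_j\in\lin N$. By Lemma \ref{lem_box} there is ${\ve z}\in\sum_{j\notin X}z_j{\ve y}_j+N$ with $|z_j-x_j'|\le\sigma_j'$ for all $j\in X$.

This point lies in $\Lambda_0$, and its coordinates outside $X$ are the integers already chosen. We have $|z_j-x_j|\le\sigma_j$ for $j\in X$, and $|{\ve c}^T({\ve z}-{\ve x})|\le57+\|{\ve \sigma}\|_1$.
\qed
\end{proof}

An {\em integer box} is a product of $n$ closed intervals whose endpoints are integers or infinite.

\begin{proposition}\label{prop_flat}
Let $U$ be an integer box and let ${\ve r}\in\Z^n$. Let $Q\subset U\cap({\ve r}+\lin\Lambda)$ be a polyhedron of dimension $\rk\Lambda$ with $w(Q,\Lambda)\ge C_2D$. Then for every ${\ve c}\in\R^n$ there are ${\ve x}\in Q$ and ${\ve z}\in U\cap({\ve r}+\Lambda)$ with
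\[
|{\ve c}^T({\ve z}-{\ve x})|\le C_2D\,\|{\ve c}\|_\infty\,.
\]
\end{proposition}

\begin{proof}
Set $C_2=\max(4C_1,9)$ and take $\Lambda_0$ and ${\ve \sigma}$ from Proposition \ref{prop_round}. If the $j$th coordinate vanishes on $\Lambda$, we may assume that $\sigma_j=0$.

For every other $j$, the $j$th coordinate defines a nonzero element of $\Lambda^*$. So $Q$ contains two points whose $j$th coordinates differ by at least $C_2D$. The $j$th coordinate of their midpoint ${\ve p}_j$ is at distance at least $C_2D/2$ from both endpoints of the $j$th interval of $U$. Put
\[
{\ve p}=\frac{1}{\|{\ve \sigma}\|_1}\sum_{j:\,\sigma_j>0}\sigma_j{\ve p}_j\,,\qquad Q'=\tfrac12(Q+{\ve p})\subset Q\,.
\]
If ${\ve \sigma}={\ve 0}$, let ${\ve p}$ be any point of $Q$ instead. Since $C_2D\ge4\|{\ve \sigma}\|_1$, we have
\begin{equation}\label{slack}
Q'+\prod_{j=1}^n[-\sigma_j,\sigma_j]\subset U\,.
\end{equation}

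Let $\pi$ be the orthogonal projection along $\lin\Lambda_0$. The lattice $\pi(\Lambda)$ has rank at most $2D$, and its dual is contained in $\Lambda^*$. If this rank is positive, then $\pi(Q'-{\ve r})$ has lattice width at least $C_2D/2>4D$, so it meets $\pi(\Lambda)$ by Lemma \ref{lem_WX}. If the rank is zero, it does so trivially. Hence there are ${\ve x}\in Q'$ and ${\ve y}\in\Lambda$ with ${\ve x}-{\ve r}-{\ve y}\in\lin\Lambda_0$.

Proposition \ref{prop_round}, applied to ${\ve x}-{\ve r}-{\ve y}$, gives ${\ve z}\in{\ve r}+\Lambda$ with $|z_j-x_j|<1+\sigma_j$ for all $j$ and with the required bound on $|{\ve c}^T({\ve z}-{\ve x})|$. By (\ref{slack}), each $z_j$ is at distance less than $1$ from the $j$th interval of $U$. As $z_j$ is an integer, it lies in that interval.
\qed
\end{proof}

\begin{remark}
Lemmas \ref{lem_WX} and \ref{lem_Luo} are needed only to reach the optimal order. One can replace Lemma \ref{lem_WX} by the flatness bound of \cite{RR}. One can also replace Lemma \ref{lem_box} by the subspace flatness theorem of \cite{RR}, applied to a section of a cube, together with Vaaler's inequality \cite{Vaaler}. This gives Proposition \ref{prop_flat} with $D\log^3(2D)$ in place of $D$.
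\end{remark}

\section{Proof of Theorem \ref{thm_flat}}\label{sec_flat}

Let $\Lambda=\{{\ve x}\in\Z^n:A{\ve x}={\ve 0}\}$. Up to sign, the maximal minors of a basis of $\Lambda$ are the complementary minors of $A$ divided by their greatest common divisor. So $\Delta(\Lambda)\le\Delta(A)$ and
\begin{equation}\label{D_bound}
D(\Lambda)\le2(m+\log\Delta(A))\,.
\end{equation}
As $\Lambda$ is primitive in $\Z^n$, every integer linear form on $\Lambda$ extends to $\Z^n$. Hence $w(A,{\ve b})=w(P(A,{\ve b}),\Lambda)$.

Suppose that $w(A,{\ve b})\ge C_2D(\Lambda)$. Then the rational polyhedron $P(A,{\ve b})$ has dimension $n-m$. By (\ref{standing}) there is ${\ve r}\in\Z^n$ with $A{\ve r}={\ve b}$. Proposition \ref{prop_flat}, with $U=\R^n_{\ge0}$ and $Q=P(A,{\ve b})$, gives an integer point of $P(A,{\ve b})$. This proves part (i). Any other integer box $U$ is treated in the same way.

For part (ii), we begin with $m=1$. Let $k\ge1$ and $q=2^k$, and set
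\begin{equation}\label{example}
{\ve a}=(q,\ q+2^0,\ q+2^1,\ \ldots,\ q+2^{k-1})^T,\qquad b=kq-1\,.
\end{equation}
A sum of powers of two that is congruent to $-1$ modulo $q$ has at least $k$ terms. A nonnegative integer solution of ${\ve a}^T{\ve x}=b$ would thus have ${\ve a}^T{\ve x}>kq$, so there is none.

Let ${\ve u}=(u_*,u_0,\ldots,u_{k-1})^T$ be an integer vector that is not a multiple of ${\ve a}$. Then
\[
\frac{u_i}{q+2^i}-\frac{u_*}{q}=\frac{\lambda_i}{q+2^i}\,,\qquad\lambda_i=u_i-u_*-\frac{2^iu_*}{q}\,,
\]
and the $\lambda_i$ are not all zero. If $q$ divides $u_*$, they are integers. Otherwise one of them is congruent to $1/2$ modulo $1$. In both cases some $|\lambda_i|\ge1/2$, so $\omega({\ve a})\ge1/(3q)$. The vertices of $P({\ve a},b)$ are the points $(b/a_j){\ve e}_j$, and hence
\begin{equation}\label{example_width}
w({\ve a}^T,b)=b\,\omega({\ve a})\ge\frac k3-\frac16\,.
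\end{equation}
For $H\ge4$, the largest $k$ with $3\cdot2^{k-1}\le H$ satisfies $k>\log(H/3)$. This settles the case $m=1$.

Now let $m\ge2$. Let $k=2^s$ be the largest power of two not exceeding $m-1$, so that $k\ge m/2$, and let $h=\lfloor\log H\rfloor$. Put $T=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and define $k\times k$ matrices
\[
B_i=T^{\otimes i}\otimes I_{2^{s-i}}\quad(0\le i\le s)\,,\qquad B_{s+i}=2^iB_s\quad(1\le i\le h)\,.
\]
Their entries are at most $H$ in absolute value. Since $T^2=2I$, the lattices $\Gamma_i=B_i\Z^k$ satisfy $2\Gamma_{i-1}\subset\Gamma_i\subset\Gamma_{i-1}$. Write $B=B_{s+h}$. The group $G=\Z^k/B\Z^k$ has order $2^r$, where
\[
r=k\left(\frac s2+h\right)\ge\frac m4\log\frac{mH}4\,,\qquad r\ge1\,.
\]

For each $i\ge1$ choose columns of $B_{i-1}$ that form a basis of the ${\mathbb F}_2$-vector space $\Gamma_{i-1}/\Gamma_i$. Together they give $r$ vectors ${\ve g}_1,\ldots,{\ve g}_r$ that generate $G$. Every nonzero homomorphism $G\to\R/\Z$ takes the value $1/2$ at some ${\ve g}_j$. To see this, consider the least $i$ such that it vanishes on $\Gamma_i$.

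Put $t=\lfloor r/4\rfloor$. The number of ${\ve x}\in\Z^r_{\ge0}$ with $\|{\ve x}\|_1\le t$ is at most
\[
5^t\sum_{{\ve x}\in\Z^r_{\ge0}}5^{-\|{\ve x}\|_1}=5^t(5/4)^r<2^r\,.
\]
So there is ${\ve y}\in\Z^k$ for which the system
\[
\sum_{j=1}^rx_j{\ve g}_j+B({\ve \xi}-{\ve \xi}')={\ve y}\,,\qquad x_0+x_1+\cdots+x_r=t
\]
has no nonnegative integer solution. The system has $k+1\le m$ independent equations and satisfies (\ref{standing}). The projection of its polyhedron to $(x_1,\ldots,x_r)$ is the simplex $\{{\ve x}\in\R^r_{\ge0}:\|{\ve x}\|_1\le t\}$.

Consider an integer linear form that is outside the row space and has finite width on this polyhedron. Its coefficients at ${\ve \xi}$ and ${\ve \xi}'$ are opposite, say ${\ve \eta}$ and $-{\ve \eta}$. Eliminating $x_0$ and ${\ve \xi}-{\ve \xi}'$, we can write it on the solution space as a constant plus $\sum_{j=1}^r\lambda_jx_j$. Here the $\lambda_j$ are not all zero and $\lambda_j\equiv-{\ve \eta}^TB^{-1}{\ve g}_j$ modulo $1$.

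The map ${\ve g}\mapsto-{\ve \eta}^TB^{-1}{\ve g}$ induces a homomorphism $G\to\R/\Z$. So either all $\lambda_j$ are integers, or one of them is congruent to $1/2$. In both cases the width is at least $t/2\ge r/8-1/2$, as required. Finally, we reach exactly $m$ rows by adding new variables together with equations that set them to zero. This does not change the lattice width.

\section{Proof of Corollary \ref{coro_gap}}

Write $P=P(A,{\ve b})$ and $w=w(A,{\ve b})$, and let $\Lambda$ and $D$ be as in Section \ref{sec_flat}. Let ${\ve v}\in P$ minimise ${\ve c}^T{\ve x}$. Adding a vector of the row space to ${\ve c}$ changes neither side of the claimed inequality. By linear programming duality we may therefore assume that ${\ve c}\ge{\ve 0}$ and ${\ve c}^T{\ve v}=0$.

If $x_j$ is constant on $P$ and $c_j>0$, then $x_j=0$ on $P$, and we may replace $c_j$ by $0$. Every nonconstant coordinate takes a value at least $w$ on $P$. Hence $\|{\ve c}\|_\infty\le w_{\ve c}(P)/w$.

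By (\ref{D_bound}), $\lambda=C_2D/w$ is at most $1$ when $C\ge2C_2$. Apply Proposition \ref{prop_flat} with $U=\R^n_{\ge0}$ and $Q={\ve v}+\lambda(P-{\ve v})$. We obtain ${\ve z}\in P\cap\Z^n$ with
\[
{\ve c}^T{\ve z}\le\lambda\,w_{\ve c}(P)+C_2D\,\|{\ve c}\|_\infty\le\frac{2C_2D}{w}\,w_{\ve c}(P)\,.
\]
The corollary now follows from (\ref{D_bound}).

\section{Proof of Theorem \ref{thm_simplex}}

We state the argument in a form that will also serve in the remaining two proofs.

\begin{lemma}\label{lem_simplex}
Let $\Lambda\subset\Z^n$ be a lattice of rank $n$, let ${\ve c}\in\R^n_{>0}$ and let $S=\{{\ve y}\in\R^n_{\ge0}:{\ve c}^T{\ve y}\le1\}$. If $w(S,\Lambda)\ge2C_2\log(2\det\Lambda)$, then $S$ meets ${\ve r}+\Lambda$ for every ${\ve r}\in\Z^n$.
\end{lemma}

\begin{proof}
Here $m=0$ and $D=\log(2\det\Lambda)$. Since ${\ve e}_j\in\Lambda^*$, we have $1/c_j\ge2C_2D$ for every $j$. Proposition \ref{prop_flat}, with $U=\R^n_{\ge0}$ and $Q=\frac12S$, gives a nonnegative ${\ve z}\in{\ve r}+\Lambda$ with ${\ve c}^T{\ve z}\le\frac12+C_2D\|{\ve c}\|_\infty\le1$.
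\qed
\end{proof}

For part (i), choose $n$ of the inequalities, $B_0{\ve x}\le{\ve h}_0$, with $|\det B_0|=\delta(B)$. The map ${\ve x}\mapsto{\ve h}_0-B_0{\ve x}$ sends $\Z^n$ to ${\ve h}_0+B_0\Z^n$. It sends $S$ to a simplex of the form considered in Lemma \ref{lem_simplex}, whose width with respect to $B_0\Z^n$ is $w(S)$. Hence $w(S)<2C_2\log(2\delta(B))$.

For part (ii), take the inequalities $2x_j\ge1$, $1\le j\le n$, and $2(x_1+\cdots+x_n)\le2n-1$. They have no integer solution, and all maximal minors equal $\pm2^n$. The simplex is a translate of the standard simplex dilated by $(n-1)/2$, so its lattice width is $(n-1)/2$.

\section{Proof of Theorem \ref{thm_frob}}

Write $g=g({\ve a})$ and $\omega=\omega({\ve a})$. Note that $g\ge1$, because $a_1\ge2$.

The simplex $P({\ve a},g)$ has lattice width $g\,\omega$ and contains no integer point. Deleting the first coordinate maps it to a simplex as in Lemma \ref{lem_simplex}. The same map sends the kernel lattice of ${\ve a}^T$ bijectively to a sublattice of $\Z^{n-1}$ of determinant $a_1$. Hence $g\,\omega<2C_2\log(2a_1)$. The choice ${\ve u}={\ve e}_n$ shows that $a_n\omega\le1$. Adding the two inequalities gives the upper bound in part (i).

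For the lower bound, let ${\ve u}$ attain $\omega$ and write $\min_iu_i/a_i=p/q$ in lowest terms, so that $1\le q\le a_n$. If $q=1$, then some ratio $u_j/a_j$ exceeds the integer $p$ by at least $1/a_n$. Thus $1/\omega\le a_n$, and we are done.

Suppose that $q\ge2$. Let $b$ be the largest integer with $bp\equiv1$ modulo $q$ and $b\,\omega<1/2$. Then $b\ge1/(2\omega)-a_n$. If $b<0$, then $b\le g$. If $b\ge0$, the values of ${\ve u}^T{\ve x}$ on $P({\ve a},b)$ lie in the interval $[bp/q,\,bp/q+b\,\omega]$. This interval contains no integer, since $1/q+b\,\omega<1$. So again $b\le g$, and part (i) is proved.

The upper bound in part (ii) follows from part (i) and the inequality $d({\ve a},b)\le(g+a_n)/a_1$, proved in \cite[Section 3]{AHO}. For the lower bound, take $b=g+a_1$. The polytope $P({\ve a},b)$ has integer points, and each of them has first coordinate $0$, since $g$ is not representable. Looking at the vertex $(b/a_1){\ve e}_1$, we get
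\begin{equation}\label{distance_lower}
d({\ve a},b)\ge\frac{g+a_1}{a_1}\,.
\end{equation}
By the hypothesis on $a_n$, the number $a_n-a_1$ is not representable, so $a_n-a_1\le g$. Therefore $g+a_1\ge(g+a_n)/2\ge1/(4\omega)$, as required.

Finally, consider the vectors (\ref{example}). They satisfy (\ref{positive}) and the hypothesis of part (ii), and $\log a_1=k$. By (\ref{example_width}) we have $g\,\omega\ge k/3-1/6$. Together with (\ref{distance_lower}), this shows that the factor $\log a_1$ is needed in both parts.

\section{Proof of Theorem \ref{thm_group}}

Let $G=\Z^n/\Lambda$ and $\tau=\tau(\Lambda,{\ve l})$. The nonzero homomorphisms $G\to\R/\Z$ are the maps ${\ve x}\mapsto{\ve u}^T{\ve x}$ with ${\ve u}\in\Lambda^*\setminus\Z^n$.

Let ${\ve u}$ attain $\tau$. The image of the corresponding homomorphism is a nonzero subgroup of $\R/\Z$, so $\langle{\ve u}^T{\ve r}\rangle\ge1/3$ for some ${\ve r}\in\Z^n$. Every nonnegative ${\ve x}\in{\ve r}+\Lambda$ then satisfies
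\[
\frac13\le\sum_jx_j\langle u_j\rangle\le\frac{{\ve l}^T{\ve x}}{\tau}\,.
\]
This is the lower bound.

For the upper bound, let $E\subset G$ be the set of classes of the points ${\ve x}\in\Z^n_{\ge0}$ with ${\ve l}^T{\ve x}\le\tau$. For each ${\ve u}\in\Lambda^*\setminus\Z^n$ there is an index $j$ with $l_j\le\tau\langle u_j\rangle$. Put $k=\lfloor1/(2\langle u_j\rangle)\rfloor\ge1$. Then $kl_j\le\tau$ and $1/4\le k\langle u_j\rangle\le1/2$. Thus every nonzero homomorphism $\chi:G\to\R/\Z$ has $\langle\chi(s)\rangle\ge1/4$ for some $s\in E$. In particular, $E$ generates $G$.

Let $\Gamma$ be the kernel of the natural map $\Z^E\to G$, so that $\det\Gamma=\det\Lambda$. Each vector of $\Gamma^*$ is congruent modulo $\Z^E$ to $(\chi(s))_{s\in E}$ for some homomorphism $\chi$, possibly zero. So every nonzero vector of $\Gamma^*$ has an entry of absolute value at least $1/4$. Consequently the simplex $\{{\ve y}\in\R^E_{\ge0}:\|{\ve y}\|_1\le t\}$ has width at least $t/4$ with respect to $\Gamma$.

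For $t=8C_2\log(2\det\Lambda)$, Lemma \ref{lem_simplex} shows that every element of $G$ is a sum of at most $t$ elements of $E$. Hence $\gap(\Lambda,{\ve l})\le t\,\tau$, and the upper bound follows because $\det\Lambda\ge2$.

\end{document}
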